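\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\icis}{\textsc{icis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
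\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The monodromy group of a map germ]{Symmetric ICIS and the monodromy group of a corank one map germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon(\CC^n,S)\to(\CC^p,0)$, $n<p$, be an $\eqA$-finite germ of corank one. We determine the Zariski closure of its monodromy group on the graded homology of the image of a stable perturbation. The group is a direct product indexed by the local multiple point spaces. Modulo the radical of the intersection form, each factor is an irreducible Weyl group or is dense in the full symplectic or orthogonal group. We also give criteria for the factors to be arithmetic, which cover all germs of high order and all corank one germs from $\CC^2$ to $\CC^3$. The main step is the connectedness of the Dynkin diagram of alternating vanishing cycles of an \icis{} with symmetric equations.
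\end{abstract}

\maketitle

\section{Introduction}

The monodromy group of an isolated complete intersection singularity (\icis) is known in great detail. It is generated by Picard-Lefschetz transformations and, by an argument that goes back to Gabrielov and Lazzeri, the Dynkin diagram of the vanishing cycles is connected (see \cite{Gab,Laz,Loo}). From this one deduces that the group is irreducible modulo the radical of the intersection form, and that it is either a Weyl group or Zariski dense in the isometry group (cf. \cite[\S4.4]{Del2}). Janssen proved that it is arithmetic in odd dimensions, and Ebeling proved the same in even dimensions apart from a list of exceptions (see \cite{Jan,Ebe}).

For an $\eqA$-finite map germ $f\colon(\CC^n,S)\to(\CC^p,0)$ of corank one, with $n<p$, the counterpart of the Milnor fibre is the image $X_u$ of a stable perturbation. These images form a fibre bundle over the complement of the bifurcation set of a versal unfolding, so $f$ has a monodromy group. Goryunov and Mond computed the homology of $X_u$ from the alternating homology of the multiple point spaces in \cite{GM}. The dimensions of these spaces, and their behaviour in families, are by now well understood (see \cite{Hou,GN,Gim}).

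Much less is known about the group. Goryunov described the Picard-Lefschetz operators for maps from $\CC^2$ to $\CC^3$ in \cite{Gor}, and the case of fold maps reduces to Arnold's boundary singularities (see \cite{Arn}). The monodromy operator of a one-parameter unfolding was studied by Siersma in \cite{Sie} and by Liu, Pe\~nafort Sanchis and Zach in \cite{LPZ}. As far as we know, the problem of identifying the group, or even the composition factors of its representation, has remained open. In this paper we solve it, up to Zariski closure and passage to the graded homology, for all corank one multi-germs in all dimensions $n<p$.

The classical argument rests on the irreducibility of the discriminant, and this fails here. The $k$th multiple point space can become singular along any of the diagonals, and different partitions of $k$ give different components of the bifurcation set. It is not clear beforehand that their vanishing cycles interact. We prove that they do, for any \icis{} with symmetric equations (see Theorem~\ref{connected}). For hypersurfaces, a disconnection would produce a holomorphic function equal to $1$ on one part of the critical space and to $0$ on the rest. We reduce the general case to this one by means of Hartshorne's connectedness theorem and the exact sequence behind the L\^e-Greuel formula.

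Our main result is Theorem~\ref{main}. The graded homology of $X_u$ has one summand $V_\kappa$ for each local multiple point space, and the monodromy group is the direct product of its images $\Gamma_\kappa$ in the groups $\mathrm{GL}(V_\kappa)$. Each $\Gamma_\kappa$ is absolutely irreducible on $V_\kappa$ modulo the radical. On this quotient it is a Weyl group if the intersection form is definite, and otherwise it is Zariski dense in the symplectic or orthogonal group. In Section~\ref{sec:arith} we show that it is arithmetic under a condition on the quotient of the multiple point space by the symmetric group. This covers all germs of high order, and for $(n,p)=(2,3)$ no condition is needed. For mono-germs with $p>n+1$, the grading is just the one given by the degree. For $p=n+1$ all the $V_\kappa$ lie in degree $n$, and we do not determine the extensions between them.

\section{\textsc{icis} with an action of a symmetric group}

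Homology is taken with rational coefficients. Let $G=\Sigma_{k_1}\times\dots\times\Sigma_{k_s}$ act on $\CC^N$ by permuting $s$ disjoint blocks of coordinates. The quotient map $q\colon\CC^N\to\CC^N$ is given by the elementary symmetric functions of each block and the remaining coordinates. The stabiliser $G_z$ of any point is a group of the same kind. The points with a given stabiliser form a \emph{stratum}. It is open in a linear subspace, and $q$ is an immersion on it. The differential of an invariant map at $z$ vanishes on the $G_z$-invariant complement of the stratum, so its rank can be computed on the stratum.

\begin{definition}
A \emph{symmetric} \icis{} is an \icis{} $(Y,z_0)$ of dimension $d=N-c$, with $z_0$ fixed by $G$, defined by an invariant map $g=\bar g\circ q\colon(\CC^N,z_0)\to(\CC^c,0)$. A \emph{symmetric deformation} is a holomorphic family of invariant maps $g_u$, $u\in(\CC^b,0)$, with $g_0=g$.
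\end{definition}

We take a good representative $\pi\colon\cY\to U$ in an invariant Milnor ball, with fibres $Y_u$. We write $C\subset\cY$ for the set of singular points of the fibres and $\Delta=\pi(C)$ for the discriminant. If $\cY$ is smooth and $Y$ is singular, then $C$, with its determinantal structure, is Cohen-Macaulay of dimension $b-1$ and finite over $U$ (see \cite[Chapter 4]{Loo}).

\begin{definition}
A symmetric deformation is \emph{Lefschetz} if $\cY$ is smooth and, for generic $u$ in each component of $\Delta$, the singular set of $Y_u$ is a single $G$-orbit of nodes. The \emph{cubic deformation} is $g+\varphi\circ q$, where the parameter $\varphi$ runs through the polynomial maps $\CC^N\to\CC^c$ of degree at most three.
\end{definition}

\begin{lemma}\label{cubic}
The cubic deformation is Lefschetz. If the fixed subspace of $G$ has dimension at least $c$, the points of $C$ where $dg_u$ has rank at most $c-2$ form a set of dimension at most $b-4$.
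\end{lemma}

\begin{proof}
Cubic polynomials realise any $2$-jet at one point and any $1$-jets at two points. In particular, $\cY$ is smooth. Let $z$ lie in a stratum of dimension $c+j$. If $j\le-2$, the fibres that meet the stratum have codimension at least two in $U$. If $j\ge-1$, the condition that $z$ is a singular point of $Y_u$ is irreducible and of codimension $c+j+1$ in the parameters. These conditions are independent for different orbits, so two singular orbits occur in codimension at least two.

Let $v$ be coordinates on the stratum and $Q$ a non-degenerate invariant quadratic form on its complement. The germ $(v_1,\dots,v_{c-1},v_c^2+\dots+v_{c+j}^2+Q)$ is $G_z$-invariant and defines a node. By irreducibility, being singular and not a node at $z$ is at least one more condition. This proves the first claim. Finally, a zero of rank at most $c-2$ at $z$ imposes $c+2(j+2)$ conditions, so such pairs $(z,u)$ form a set of dimension at most $b-j-4$.
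\end{proof}

Fix a Lefschetz deformation and a point $u\notin\Delta$. We put
\[
V=V(Y)=\{a\in\tilde H_d(Y_u):\sigma a=\sgn(\sigma)a\text{ for all }\sigma\in G\},
\]
with the intersection form $\ip{\ }{\ }$. We denote by $\Gamma=\Gamma(Y)$ the image of $\pi_1(U\setminus\Delta)$ in $\mathrm{GL}(V)$.

Let $\delta$ vanish at a node $z$ along a path to a generic point of $\Delta$. Near $z$, the fibre is a hypersurface in a smooth germ cut out by $c-1$ invariant functions, and each transposition of $G_z$ acts on this germ as a reflection. By the equivariant Morse lemma, it sends $\delta$ to $-\delta$. Hence, we can define the \emph{alternating vanishing cycle}
\[
e=\sum_{\sigma\in G/G_z}\sgn(\sigma)\,\sigma\delta\in V.
\]
The $\nu=[G:G_z]$ spheres in this sum are disjoint, and the projection of $\delta$ to $V$ is $e/\nu$. By the Picard-Lefschetz formula, the corresponding loop acts on $V$ as
\begin{equation}\label{PL}
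\gamma_e(a)=a\pm\frac{\ip ae}{\nu}\,e,
\end{equation}
where the sign depends only on $d$. This is a reflection if $d$ is even and a transvection if $d$ is odd. We denote by $\cE=\cE(Y)$ the set of all the alternating vanishing cycles.

\begin{lemma}[cf. {\cite[Chapter 7]{Loo}}]\label{basic}
Consider a Lefschetz deformation over $U$.
\begin{enumerate}[(i)]
\item The set $\cE$ spans $V$ and the $\gamma_e$ generate $\Gamma$. The cycles that vanish over one component of $\Delta$ form one $\Gamma$-orbit, up to sign.
\item Any symmetric deformation over $U\times U'$ that extends it is Lefschetz, with the same $\Gamma$ and $\cE$. Its discriminant is smooth at the generic points of $\Delta\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=D\times T$, where $D$ is a disc with coordinate $\tau$, $\Delta$ is finite over $T$ and $\Delta$ misses $\partial D\times T$. For generic $t$, the disc $D\times\{t\}$ cuts $\Delta$ transversally at generic points. Its preimage is a Milnor fibre of the \icis{} $\pi^{-1}(D\times\{0\})$, so it is $d$-connected. It is obtained from $Y_u$ by attaching thimbles, hence the vanishing cycles span $\tilde H_d(Y_u)$ and $\cE$ spans $V$. Off a hypersurface of $T$, the complement of $\Delta$ is a bundle of punctured discs, with a section in $\partial D\times T$ that extends to $T$. Therefore, the loops in one disc generate $\pi_1(U\setminus\Delta)$. The last claim of (i) holds because the generic part of each component is connected.

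The critical points of $\tau$ on $\pi^{-1}(D\times\{t\})$ are non-degenerate, and different orbits have different values. This persists near $(t,0)\in T\times U'$. The new discriminant is finite over $T\times U'$, and we have just seen that it is unramified near $(t,0)$. Hence, the same disc is generic for it, which gives (ii).
\end{proof}

Two deformations $g_u$ and $g'_{u'}$ have the common extension $g_u+g'_{u'}-g$. Thus, $\Gamma$ and $\cE$ do not depend on the Lefschetz deformation, and every symmetric deformation is contained in a Lefschetz one.

\begin{remark}\label{local}
If $z$ is a singular point of a fibre $Y_u$, then $(Y_u,z)$ is a symmetric \icis{} for $G_z$, and the germ at $z$ of a Lefschetz deformation is Lefschetz. The translates of the local Milnor fibre are disjoint. Hence, the alternating sum over $G/G_z$ gives a map $V(Y_u,z)\to V(Y)$ that sends $\cE(Y_u,z)$ into $\cE(Y)$. It multiplies both the intersection numbers and the numbers $\nu$ by $[G:G_z]$.
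\end{remark}

\section{Multiple points and the bifurcation set}

From now on, $f\colon(\CC^n,S)\to(\CC^p,0)$ is $\eqA$-finite, $n<p$, and every branch has corank at most one. The composition of $f$ with a generic projection to $\CC^{n-1}$ is a submersion. Hence, we can assume that $S=\{0\}\times\{a_1,\dots,a_s\}\subset\CC^{n-1}\times\CC$ and
\[
f(x,y)=\big(x,h(x,y)\big),\qquad h=(h_1,\dots,h_r),\qquad r=p-n+1\ge2 .
\]
We use the unfolding $f_u=(x,h_u)$ with $h_u=h+u$, where $u$ lies in a neighbourhood $U$ of $0$ in the space $E\cong\CC^b$ of polynomial maps $\CC^n\to\CC^r$ of bounded degree. If the bound is large, the unfolding is versal and $E$ interpolates all the jets that appear below. Versal unfoldings differ by trivial factors, so this choice does not affect the monodromy. We write $\mathcal B\subset U$ for the bifurcation set and $X_u$ for the image of $f_u$ in a Milnor ball.

The \emph{multiple point space} $D^k(f_u)$ consists of the points $(x,y_1,\dots,y_k)$ such that the remainder of $h_u(x,\cdot)$ modulo $P=\prod_i(y-y_i)$ is constant. The remainder is the interpolating polynomial of degree less than $k$, and its non-constant coefficients are $r(k-1)$ symmetric equations. They generate the same ideal as the divided differences.

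For $\kappa=(k_1,\dots,k_s)$ with sum $k$, let $D^\kappa(f)$ be the germ of $D^k(f)$ at a point where $x=0$ and $k_i$ of the other coordinates equal $a_i$. The stabiliser of this point is $G_\kappa=\prod_i\Sigma_{k_i}$. Put $d_k=p-k(p-n)$, and let $\cK$ be the set of those $\kappa$ with $k\ge2$, $d_k\ge0$ and $D^\kappa(f)\ne\varnothing$. By the Marar-Mond criterion, each such $D^\kappa(f)$ is a symmetric \icis{} of dimension $d_k$, and its discriminant $\Delta_\kappa\subset U$ lies in $\mathcal B$ (see \cite[Theorem 2.14]{MM} and \cite[Section 2]{Hou}). We write $V_\kappa$ and $\Gamma_\kappa$ for its alternating homology and its monodromy group.

\begin{proposition}[see \cite{GM}, {\cite[Section 3]{Hou}} and {\cite[Section 3]{GN}}]\label{icss}
The local system $\tilde H_*(X_u)$ on $U\setminus\mathcal B$ has a filtration whose graded object is the sum of a constant system and the $V_\kappa$, $\kappa\in\cK$. The summand $V_\kappa$ lies in degree $d_k+k-1$.
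\end{proposition}

This is the filtration given by the image computing spectral sequence of the pair formed by the unfolding and $f_u$. It is invariant because the spectral sequence is natural. The constant part comes from the terms with $d_k<0$, and it is zero for mono-germs.

The unfolding is usually far from versal as a symmetric deformation of $D^\kappa(f)$. Nevertheless, we have the following result, whose proof adapts the classical biduality argument for Lefschetz pencils.

\begin{proposition}\label{lefschetz}
For each $\kappa\in\cK$, the family $D^\kappa(f_u)$ is a Lefschetz deformation. For $\kappa\ne\kappa'$, the discriminants $\Delta_\kappa$ and $\Delta_{\kappa'}$ have no common component.
\end{proposition}

\begin{proof}
The equations are affine in $u$ with independent linear parts, so the total space is smooth. Take a point $z$ with $P=\prod_{i=1}^\ell(y-\eta_i)^{m_i}$, where the $\eta_i$ are distinct. At $z$, the linear combinations of the equations are the functionals
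\[
\lambda(\varphi)=\sum_{i}\sum_{j<m_i}\lambda_{ij}\big(\partial_y^j\varphi(x,\eta_i)\big),\qquad\lambda_{ij}\in(\CC^r)^*,\quad\sum_i\lambda_{i0}=0,
\]
applied to $h_u$. Write $\lambda_i=\lambda_{i,m_i-1}$. If $z\in D^k(f_u)$, then $h_u(x,\cdot)=a+PQ$ with $a$ constant, and the first variation of the remainder is $\partial_xh_u\,\dot x-Q\dot P$ modulo $P$. Hence, $z$ is singular if, and only if, some $\lambda\neq0$ satisfies
\begin{equation}\label{sing}
\lambda(\partial_{x_j}h_u)=0\quad(1\le j<n),\qquad\lambda_i\big(\partial_y^{m_i}h_u(x,\eta_i)\big)=0\quad(1\le i\le\ell).
\end{equation}

Let $m_i'\le m_i$ be minimal with $\lambda_{ij}=0$ for $j\ge m'_i$, and put $k'=\sum_i m'_i$. For fixed $m_i$ and $m_i'$, the pair $(z,[\lambda])$ depends on $n-1+\ell+r(k'-1)-1$ parameters. Moreover, at least $\ell-(k-k')$ of the $\lambda_i$ are non-zero. The $r(k-1)$ equations of $D^k$ and the non-trivial equations in \eqref{sing} are independent conditions on $u$, because they involve different derivatives. Thus, the solutions $(z,[\lambda],u)$ form a manifold of dimension at most
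\[
b-1-(r-1)(k-k').
\]
As $r\ge2$, only the solutions with all $\lambda_i\ne0$ can lie over a generic point $u$ of $\bigcup_\kappa\Delta_\kappa$. They form manifolds $I$ of dimension $b-1$. By Sard's theorem, $I\to U$ is an immersion at all the solutions over $u$.

Differentiating the equations of $D^k$ along $I$ and applying $\lambda$, we get $\lambda(\dot u)=0$. Therefore, the tangent hyperplane of $\bigcup_\kappa\Delta_\kappa$ at $u$ is $\ker\lambda\subset E$. Since all the $\lambda_i$ are non-zero, this hyperplane determines $x$, $P$ and $[\lambda]$. So $u$ lies on only one $\Delta_\kappa$, the fibre has only one singular orbit, and the equations have corank one there.

It remains to see that the Hessian of the combination $\lambda$ is non-degenerate on the Zariski tangent space. By invariance, this space is the orthogonal sum of its intersection with the stratum and of the standard representations of the groups $\Sigma_{m_i}$. Non-degeneracy on the first summand is equivalent to $I\to U$ being an immersion. For the others, replace the root $\eta_i$ by the roots $\eta_i+w_1,\dots,\eta_i+w_{m_i}$, with $\sum_j w_j=0$. To second order, $P$ changes by $-\frac12\big(\sum_j w_j^2\big)P/(y-\eta_i)^2$. So the Hessian degenerates only if
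\[
\lambda\big((h_u-a)/(y-\eta_i)^2\big)=0 .
\]
This involves $\lambda_i\big(\partial_y^{m_i+1}h_u(x,\eta_i)\big)$, hence it is one more independent condition on $u$.
\end{proof}

\begin{corollary}\label{product}
The image of $\pi_1(U\setminus\mathcal B)$ in $\prod_{\kappa}\mathrm{GL}(V_\kappa)$ is $\prod_{\kappa}\Gamma_\kappa$.
\end{corollary}

\begin{proof}
The group surjects onto $\pi_1(U\setminus\bigcup_\kappa\Delta_\kappa)$, which is generated by meridians. By Proposition~\ref{lefschetz}, the meridians of $\Delta_\kappa$ generate $\Gamma_\kappa$ and act trivially on the other summands.
\end{proof}

\section{A Gabrielov-Lazzeri type theorem}

We return to an arbitrary symmetric \icis{} $Y$.

\begin{definition}
The \emph{alternating Dynkin diagram} of $Y$ is the graph whose vertices are the pairs $\pm e$, $e\in\cE$, with an edge between $\pm e$ and $\pm e'$ if $\ip e{e'}\ne0$. A \emph{splitting} of a Lefschetz deformation is a partition of the components of $\Delta$ into two non-empty sets, with unions $\Delta'$ and $\Delta''$, such that the alternating cycles that vanish over $\Delta'$ are orthogonal to those that vanish over $\Delta''$.
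\end{definition}

A splitting induces a decomposition $C=C'\cup C''$. We note two consequences of \eqref{PL} and Lemma~\ref{basic}. First, each connected component of the diagram is $\Gamma$-invariant, so a disconnected diagram gives a splitting of every Lefschetz deformation. Secondly, an invariant subspace of $V$ contains every $e\in\cE$ that is not orthogonal to it. Hence, if the diagram is connected, an invariant subspace that contains one element of $\cE$ is all of $V$.

For hypersurfaces we use the following theorem on period determinants.

\begin{theorem}[see {\cite[Chapter 12]{AGV}}]\label{det}
Let $\psi(z,t)$ be a deformation of a function of $d+1$ variables with an isolated critical point of Milnor number $\mu$. Let $\tau_1(t),\dots,\tau_\mu(t)$ be its critical values, with multiplicities. For a cycle $\alpha$ in $\{\psi(\cdot,t)=\tau\}$, put $I_a(\alpha)=\int_\alpha a\,dz/d\psi$. There are holomorphic functions $a_1,\dots,a_\mu$ of $(z,t)$ such that, for a flat basis $\alpha_1,\dots,\alpha_\mu$,
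\[
\det\big(I_{a_i}(\alpha_j)\big)^2=\textnormal{unit}\cdot\prod_i\big(\tau-\tau_i(t)\big)^{d-1}.
\]
\end{theorem}

We also recall the behaviour of periods near a fibre with nodes, for $d\ge1$ (see \cite[Chapters 10--12]{AGV}). If $\epsilon$ is the difference between $\tau$ and the critical value, every period is $O(|\log\epsilon|)$. The period over the cycle that vanishes at the node $z$ is $\epsilon^{(d-1)/2}\big(c_z\,a(z)+O(\epsilon)\big)$, with $c_z\ne0$ independent of $a$.

\begin{lemma}\label{hypersurface}
If $d\ge1$ and $dg$ has rank $c-1$ at $z_0$, no Lefschetz deformation of $Y$ has a splitting.
\end{lemma}

\begin{proof}
The map $\pi$ has corank one. After linearising the action, we can write $\pi(z,t)=(\psi(z,t),t)$, where $z\in\CC^{d+1}$, the function $\psi$ is invariant and the transpositions act as reflections.

Suppose that there is a splitting. A distinguished system of paths gives a basis of $H=\tilde H_d(Y_u)$ formed by vanishing cycles, hence a basis of $V$ contained in $\cE$. Let $H'$ be spanned by the elements of the latter that vanish over $\Delta'$. Let $H''$ be spanned by the other elements and by the non-alternating isotypes of $H$. Then $H=H'\oplus H''$ and, by \eqref{PL}, both summands are invariant under monodromy. Let $\pr$ be the projection onto $H'$. If $\delta$ is any vanishing cycle, with alternating sum $e$, then $\pr\delta=e/\nu$ over $\Delta'$ and $\pr\delta=0$ over $\Delta''$.

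By Theorem~\ref{det}, there are unique holomorphic functions $b_i$ on $U\setminus\Delta$ with
\[
I_1(\pr\alpha)=\sum_ib_i\,I_{a_i}(\alpha)\quad\text{for all }\alpha\in H .
\]
They are single-valued because $\pr$ commutes with the monodromy. Near a generic point of $\Delta$, compute $b_i$ by Cramer's rule, in a basis that starts with the $\nu$ cycles vanishing there. The span of these cycles is preserved by $\pr$, so the numerator is $O\big(|\epsilon|^{\nu(d-1)/2}|\log\epsilon|^\mu\big)$. The denominator is a unit times $\epsilon^{\nu(d-1)/2}$. Therefore, $b_i$ extends over the generic points of $\Delta$ and, by Hartogs' theorem, to $U$.

Put $a=\sum_i(b_i\circ\pi)\,a_i$, so that $I_a(\alpha)=I_1(\pr\alpha)$. The form $dz/d\psi$ is alternating, hence $I_1(e/\nu)=I_1(\delta)$. Thus, $I_a(\delta)=I_1(\delta)$ over $\Delta'$ and $I_a(\delta)=0$ over $\Delta''$. Comparing leading terms, we get $a=1$ at the generic points of $C'$ and $a=0$ at those of $C''$. This is absurd, since $a$ is continuous and both $C'$ and $C''$ contain the base point.
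\end{proof}

In general, two components of $C$ may meet only at points of higher corank. To avoid this we enlarge the fixed subspace. Choose $\beta\in\CC^c$ such that the line $\CC\beta$ is not contained in the discriminant of $g$, and put
\[
Y^+=\{(z,\tau)\in\CC^N\times\CC:g(z)=\tau^2\beta\}.
\]
This is a symmetric \icis{} of dimension $d+1$ with $c$ equations, where $G$ fixes $\tau$.

\begin{lemma}\label{descent}
If the alternating Dynkin diagram of $Y^+$ is connected, so is that of $Y$.
\end{lemma}

\begin{proof}
Let $Y_t^+$, $t\in T$, be the cubic deformation of $Y^+$. Regarding $\tau\in D$ as a parameter, we get a deformation $Y_{\tau,t}$ of $Y$ over $D\times T$. It contains the cubic deformation of $Y$ inside $\{\tau=0\}$, so it is Lefschetz. Suppose that the diagram of $Y$ is disconnected, and consider the resulting splitting $\Delta=\Delta'\cup\Delta''\subset D\times T$.

Fix $\tau_0\in\partial D$ and let $\Theta$ be the alternating part of $H_{d+1}(Y^+_t,Y_{\tau_0,t})$, for generic $t$. The exact sequence of the pair gives
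\[
0\to V(Y^+)\to\Theta\xrightarrow{\ \partial\ }V(Y)\to0 .
\]
The function $\tau$ is Morse on $Y^+_t$, with one critical orbit on each critical level. A path from $\tau_0$ to a critical value gives an alternating thimble $\theta$, with $\partial\theta\in\cE(Y)$. A distinguished system of paths gives a basis $\theta_1,\dots,\theta_m$ of $\Theta$. Let $\Theta'$ and $\Theta''$ be spanned by the thimbles of \emph{all} the paths that end in $\Delta'$ and in $\Delta''$, respectively.

Changing a path by the $j$th simple loop adds to $\theta$ a multiple of $\ip{\partial\theta}{\partial\theta_j}\theta_j$. Hence, $\Theta'$ and $\Theta''$ are spanned by complementary subsets of the basis, and $\Theta'\cap\Theta''=0$. By their definition, both are preserved by parallel transport through generic values of $t$. So their intersections with $V(Y^+)$ are invariant under $\Gamma(Y^+)$.

We claim that $\Theta'$ contains a non-zero element of $\cE(Y^+)$. The critical space $C^+$ of the family $Y_t^+$ is contained in $C$. In the cubic deformation of $Y$, take a singular point over a generic point of $\Delta'$. It does not lie in $C''$, by Lemma~\ref{basic}(ii). It lies in $C^+$, because there the equations have zero derivative in $\tau$. Hence, a nearby generic point $z$ of $C^+$ is a node of some $Y_t^+$ and lies in $C'\setminus C''$.

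Apply the exact sequence of the pair to the function $\tau$ on the Milnor fibre of this node. It shows that the vanishing cycle of the node is a non-zero combination of the thimbles of the critical points near $z$. All these points lie in $C'$, and their thimbles extend to part of a distinguished basis. The translates of $z$ involve disjoint sets of critical points. Therefore, the alternating sum is a non-zero element of $\Theta'$, as claimed.

Since the diagram of $Y^+$ is connected, the claim gives $0\ne V(Y^+)\subset\Theta'$. In the same way $V(Y^+)\subset\Theta''$, which is a contradiction.
\end{proof}

\begin{theorem}\label{connected}
The alternating Dynkin diagram of a singular symmetric \icis{} is connected.
\end{theorem}

\begin{proof}
By repeated use of Lemma~\ref{descent}, we can assume that the fixed subspace has dimension greater than $c$. In particular, $d\ge1$. If the diagram is disconnected, the cubic deformation has a splitting. A Cohen-Macaulay germ cannot be disconnected by removing a subset of codimension two (see \cite{Har}), so $\dim(C'\cap C'')\ge b-2$. By Lemma~\ref{cubic}, the equations have rank $c-1$ at some point of $C'\cap C''$. By Remark~\ref{local}, the germ of the deformation at this point is Lefschetz and has a splitting. This contradicts Lemma~\ref{hypersurface}.
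\end{proof}

\section{The monodromy group of the image}

Let $R_\kappa$ be the radical of the intersection form on $V_\kappa$. Put $\bar V_\kappa=V_\kappa/R_\kappa$ and let $\bar\Gamma_\kappa$ be the group induced on it. By \eqref{PL}, $\Gamma_\kappa$ fixes $R_\kappa$ pointwise, so it is trivial when $\bar V_\kappa=0$. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $f\colon(\CC^n,S)\to(\CC^p,0)$, $n<p$, be $\eqA$-finite of corank at most one. Its monodromy group on the graded homology of $X_u$ is $\prod_{\kappa\in\cK}\Gamma_\kappa$. If $\bar V_\kappa\ne0$, then $\bar\Gamma_\kappa$ is absolutely irreducible, and its Zariski closure $\bar{\mathbf G}_\kappa$ is
\begin{enumerate}[(i)]
\item $\mathrm{Sp}(\bar V_\kappa)$, if $d_k$ is odd;
\item $\mathrm O(\bar V_\kappa)$, if $d_k$ is even and the form is indefinite;
\item an irreducible finite Weyl group, if $d_k$ is even and the form is definite.
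\end{enumerate}
The Zariski closure of $\Gamma_\kappa$ consists of all the automorphisms of $V_\kappa$ that fix $R_\kappa$ pointwise and induce an element of $\bar{\mathbf G}_\kappa$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{icss} together with Corollary~\ref{product}. We drop the index $\kappa$ and extend scalars to $\CC$ when necessary. An invariant subspace of $V$ not contained in $R$ is not orthogonal to some $e\in\cE$. So it contains $e$ and, by Theorem~\ref{connected}, it is $V$. This proves the irreducibility.

If $d_k$ is odd, the Lie algebra $\fg$ of $\bar{\mathbf G}$ contains the maps $a\mapsto\ip ae e$, and they act irreducibly. An irreducible subalgebra of $\mathfrak{sp}(\bar V)$ generated by maps of this form is all of $\mathfrak{sp}(\bar V)$, by \cite[Lemme 5.11]{Del1}. This gives (i).

Let $d_k$ be even. If the form is definite, $\bar\Gamma$ is a finite reflection group that preserves a lattice, which gives (iii). Conversely, if $\bar\Gamma$ is finite, the form is definite, because the invariant form is unique up to a scalar. So in case (ii) we have $\fg\ne0$. Identify $\mathfrak{so}(\bar V)$ with $\Lambda^2\bar V$ by $(v\wedge w)a=\ip va w-\ip wa v$. For $X\in\fg$ and $e\in\cE$,
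\begin{equation}\label{wedge}
e\wedge Xe=\tfrac12\ip ee\,(X-\gamma_eX\gamma_e)\in\fg .
\end{equation}

Choose $e$ with $\fg e\ne0$ and put $A=\CC e\oplus\fg e$. Then $e\wedge A\subset\fg$ and, taking brackets, $\Lambda^2A\subset\fg$. For $X\in\fg$ and $v\in A$, we have $e\wedge Xv=[X,e\wedge v]-Xe\wedge v\in\fg$. Applying this element to $e$ shows that $Xv\in A$, so $A$ is a $\fg$-module.

By Clifford's theorem, $\bar V$ is a semisimple $\fg$-module. Hence, $A_0=A\cap A^\perp$ has an invariant complement in $A$, which contains a vector $e+v_0$ with $v_0\in A_0$. For $v\in A_0$, this complement contains $(e\wedge v)(e+v_0)=\ip ee v$. Thus, $A_0=0$.

Let $e'\in\cE$ be not orthogonal to $A$. As $A$ is non-degenerate and $\dim A\ge2$, there are $X\in\Lambda^2A$ and $v\in A$ with $\ip{Xe'}v\ne0$. By \eqref{wedge}, $A$ contains
\[
(e'\wedge Xe')v=\ip{e'}vXe'-\ip{Xe'}v\,e',
\]
and so it contains $e'$. Therefore, $A$ is invariant under $\bar\Gamma$, so $A=\bar V$ and $\fg=\mathfrak{so}(\bar V)$. Since $\bar\Gamma$ contains reflections, (ii) follows.

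Finally, let $\mathbf G$ be the closure of $\Gamma$. The kernel of $\mathbf G\to\bar{\mathbf G}$ is an invariant subspace of $\Hom(\bar V,R)$, so it is $\Hom(\bar V,R_0)$ for some $R_0\subset R$. Then $\mathbf G$ acts on $V/R_0$ through the reductive group $\bar{\mathbf G}$, and $R/R_0$ has an invariant complement. Its preimage in $V$ is invariant and not contained in $R$, so it is $V$. Hence, $R_0=R$.
\end{proof}

In particular, the non-trivial composition factors of the local system $H_*(X_u)$ are the non-zero $\bar V_\kappa$, and each of them appears once.

\begin{example}
Every irreducible Weyl group occurs. For $f=(x,y^2,y\psi(x,y^2))$, the double point space is $\psi(x,y^2)=0$, and $\Gamma_2$ is the monodromy group of the boundary singularity $\psi$. For odd $n\ge3$, the simple ones give all the Weyl groups but $G_2$ (see \cite{Arn}). For
\[
f(x_1,x_2,x_3,y)=(x_1,x_2,x_3,\ y^3+x_1y,\ y^5+x_3^2y^2+x_2y),
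\]
the space $D^2(f)$ is smooth and $D^3(f)$ is the $D_4$ singularity $y_1y_2y_3+x_3^2=y_1+y_2+y_3=0$. The group $\Sigma_3$ permutes the three ends of its diagram, and $\Gamma_3$ is the Weyl group $G_2$.
\end{example}

\section{Arithmeticity}\label{sec:arith}

The integral alternating classes give a lattice in $\bar V_\kappa$. We say that $\bar\Gamma_\kappa$ is \emph{arithmetic} if it has finite index in the isometry group of this lattice. This is automatic if the form is definite. As in the work of Ebeling and Beauville (see \cite{Ebe,Bea}), we will deform to a singularity whose monodromy is known. Their theorems require the vanishing cycles to form one orbit, so we use the following criteria instead.

\begin{theorem}[see {\cite[Theorem 1.2]{SV}}]\label{SV}
Let a Zariski dense subgroup of an integral symplectic group contain three transvections whose directions span a three-dimensional space $L$, on which the form is not zero. Suppose that the group they generate on $L$ contains a non-trivial element of the unipotent radical of $\mathrm{Sp}(L)$. Then the subgroup is arithmetic.
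\end{theorem}

\begin{theorem}[see \cite{Rag,Ven}]\label{RV}
In an absolutely almost simple group of $\QQ$-rank at least two, finite index subgroups of the integer points of the unipotent radicals of two opposite proper parabolic $\QQ$-subgroups generate an arithmetic group.
\end{theorem}

The quotient $Z_\kappa=D^\kappa(f)/G_\kappa$ is the \icis{} defined by $\bar g$. Observe that we can move its singular point to any nearby point of $\CC^N$ by a translation of $\bar g$, and that this is a symmetric deformation of $D^\kappa(f)$.

\begin{theorem}\label{arithmetic}
With the hypotheses of Theorem~\ref{main}, $\bar\Gamma_\kappa$ is arithmetic in each of the following cases:
\begin{enumerate}[(i)]
\item $d_k$ is odd and $Z_\kappa$ is singular;
\item $d_k$ is even and $Z_\kappa$ deforms to one of Arnold's fourteen exceptional unimodal hypersurface singularities.
\end{enumerate}
\end{theorem}

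\begin{proof}
We start with (i). If $G$ is trivial, this is Janssen's theorem (see \cite{Jan}). Otherwise, move the singular point of $Z$ to a generic point of the branch divisor of $q$, and make the $2$-jet of $\bar g$ generic among the singular ones. Then $Z$ and its intersection with the divisor have nodes there. By the equivariant splitting lemma, the singularity upstairs is $w^4+\sum_i v_i^2$, with $\Sigma_2$ acting by $w\mapsto-w$.

The perturbation $w^4-tw^2+\sum_iv_i^2$ gives two alternating cycles $e_0$ and $e_1$, with $\nu=1$ and $\nu=2$, and $\ip{e_0}{e_1}=\pm2$. By Remark~\ref{local}, they span a non-degenerate plane $\Pi\subset\bar V$. Their transvections are trivial on $\Pi^\perp$ and, for a suitable choice of signs, act on $\Pi$ as
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
These matrices generate a subgroup of index three in $\mathrm{SL}_2(\ZZ)$, so we are done if $\bar V=\Pi$.

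If not, by irreducibility, some $e\in\cE$ is $v+w$ with $0\ne v\in\Pi$ and $0\ne w\in\Pi^\perp$. The element $(\gamma_{e_0}\gamma_{e_1})^2$ is $-1$ on $\Pi$, so it sends $e$ to $e'=-v+w$. Choose $i$ with $\ip{e_i}v\ne0$. The span $L$ of $e$, $e'$ and $e_i$ has dimension three and radical $\QQ w$. The transvections $\gamma_e$ and $\gamma_{e'}$ agree on $L/\QQ w$, but they differ on $e_i$. Hence, Theorem~\ref{SV} applies, thanks to the density proved in Theorem~\ref{main}.

For (ii), deform $Z$ to the exceptional singularity and move it off the branch divisor. Its Milnor lattice is non-degenerate, of signature $(2,\mu-2)$ up to sign, with $\mu\ge10$. Its monodromy group has finite index in the isometry group (see \cite{Pin,Ebe}). Thus, we get a non-degenerate subspace $M\subset\bar V$ of Witt index two over $\QQ$. Moreover, $\bar\Gamma$ contains an arithmetic subgroup of $\mathrm O(M)$ acting trivially on $M^\perp$.

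For a non-zero isotropic vector $\xi\in M$, put
\[
A_\xi=\{v\in\xi^\perp:\exp(j\,\xi\wedge v)\in\bar\Gamma\text{ for some integer }j\ge1\}.
\]
The maps $\xi\wedge v$ commute, so $A_\xi$ is a rational subspace. It is invariant under the stabiliser of $\xi$ in $\bar\Gamma$ and it contains $M\cap\xi^\perp$. Hence, $A_\xi=(M\cap\xi^\perp)\oplus B_\xi$ with $B_\xi\subset M^\perp$.

We show that $B_\xi$ does not depend on $\xi$. As the Witt index is two, it is enough to compare independent orthogonal vectors $\xi$ and $\xi'$. Take $m\in M$ orthogonal to $\xi'$ but not to $\xi$. A power of $\exp(\xi'\wedge m)$ lies in $\bar\Gamma$, fixes $M^\perp$ and sends $\xi$ to $\xi+t\xi'$, with $t\ne0$. Thus, for $w\in B_\xi$ and a suitable $j$, the group $\bar\Gamma$ contains
\[
\exp\big(j(\xi+t\xi')\wedge w\big)\exp(-j\,\xi\wedge w)=\exp\big(\xi'\wedge(jtw+t'\xi)\big),
\]
where $t'\in\QQ$ comes from the Baker-Campbell-Hausdorff formula. Since $\xi\in A_{\xi'}$, we get $w\in B_{\xi'}$. We write $B$ for this common subspace.

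Let $e\in\cE$ be not orthogonal to $M\oplus B$, and let $m$ be its component in $M$. If $m\neq0$, choose $\xi$ orthogonal to $m$ inside an isotropic plane of $M$ that does not contain $m$. If $m=0$, choose any $\xi$. In both cases, $\gamma_e$ fixes $\xi$ and $e$ is not orthogonal to $A_\xi$. So $e\in A_\xi\subset M\oplus B$. Therefore, $M\oplus B$ is invariant, and it equals $\bar V$ by Theorem~\ref{main}. This means that $A_\xi=\xi^\perp$ for all $\xi$. We conclude by applying Theorem~\ref{RV} to the stabilisers of two non-orthogonal isotropic lines of $M$.
\end{proof}

\begin{corollary}
Let $f=(x,h)$ be an $\eqA$-finite mono-germ such that $h$ has order at least $4p/(p-n)$. Then all the groups $\bar\Gamma_k$ are arithmetic.
\end{corollary}

\begin{proof}
The coefficient of $y^i$ in the remainder of $x^\alpha y^j$ has order at least $|\alpha|+(j-i)/k$ in $x$ and the coefficients of $P$. As $i<k$ and $|\alpha|+j\ge4k$, the map $\bar g$ has order at least four. This settles the case of odd $d_k$, and the case $d_k=0$ is definite. For even $d_k\ge2$, add to $\bar g$ a small multiple of
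\[
(z_1,\dots,z_{c-1},\ z_c^3+z_{c+1}^3+z_{c+2}^4+z_{c+3}^2+\dots+z_N^2).
\]
The result is a semi-quasihomogeneous singularity of the exceptional type $U_{12}$.
\end{proof}

\begin{example}
Some hypothesis is needed in even dimensions. Consider the germ $f\colon(\CC^5,0)\to(\CC^6,0)$ given by $f=(x,y^2,y^3+y\psi(x))$, with
\[
\psi=x_1^a+x_2^a+x_3^a+x_1x_2x_3+x_4^2,\qquad a\ge11 .
\]
Then $\Gamma_2$ is the ordinary monodromy group of the singularity $y^2+\psi$, of type $T_{a,a,a}$. Hence, $\bar\Gamma_2$ is a reflection group in a hyperbolic space of dimension $3a-3\ge30$. It is Zariski dense, but it is not arithmetic, because there are no arithmetic reflection groups in those dimensions (see \cite{Vin}).
\end{example}

We close with the case of surfaces, where there are no exceptions.

\begin{corollary}
For every $\eqA$-finite germ $f\colon(\CC^2,S)\to(\CC^3,0)$ of corank at most one, all the groups $\bar\Gamma_\kappa$ are arithmetic.
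\end{corollary}

\begin{proof}
For $k=3$ the form is definite. For $k=2$ we have $d_k=1$, so Theorem~\ref{arithmetic} applies unless $Z_\kappa$ is smooth. In that case, $D^\kappa(f)$ is smooth or is a double cover $w^2=v^j$ of $Z_\kappa$. All the vanishing homology of this cover is alternating, and its usual versal deformation is Lefschetz. So $\Gamma_\kappa$ is the ordinary monodromy group of $A_{j-1}$, and the result follows from \cite{Jan}.
\end{proof}

\end{document}
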